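\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\A{\mathcal A}\def\I{\mathcal I}\def\J{\mathcal J}
\def\dd{\mathrm d}\def\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Large deviations for the absorption time of every $\Lambda$-coalescent]{Large deviations for the absorption time of every $\Lambda$-coalescent via the fixation line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the absorption time of the $\Lambda$-coalescent started with $n$ blocks satisfies a large deviation principle with speed $\log n$, for every finite non-zero measure $\Lambda$. This was known for Beta$(a,b)$-coalescents with $a>1$. For coalescents that have no dust and stay infinite, we find the correct, smaller, speed and the rate function. As a consequence we confirm a conjecture of Kersting and Wakolbinger. For non-lattice coalescents with dust, we obtain exact equivalents of the large deviation probabilities, including a Gaussian crossover at the point where the rate function becomes affine. The proofs rest on an identity for the action of the generator of the fixation line on quotients of Gamma functions.
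\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite non-zero measure on $[0,1]$. In the $\Lambda$-coalescent of Pitman \cite{P} and Sagitov \cite{Sa}, each group of $i\ge2$ blocks among $p$ merges at rate
\[
\lambda_{p,i}:=\int_{[0,1]}r^{i-2}(1-r)^{p-i}\Lambda(\dd r).
\]
The total jump rate and the mean rate of loss of blocks are then
\[
\lambda_p:=\sum_{i=2}^p\binom pi\lambda_{p,i},\qquad \gamma_p:=\sum_{i=2}^p(i-1)\binom pi\lambda_{p,i}.
\]
Let $N_n(t)$ be the number of blocks at time $t$ when there are $n$ at time $0$. For $k\ge2$ we study
\[
T_n^k:=\inf\{t\ge0:N_n(t)<k\}.
\]
The \emph{absorption time} $\tau_n:=T^2_n$ is the age of the most recent common ancestor of $n$ individuals.

We write $\nu(\dd r):=r^{-2}\Lambda(\dd r)$ on $(0,1]$. The coalescent has \emph{dust} if $\int_{[0,1]} r^{-1}\Lambda(\dd r)<\infty$. When $\Lambda(\{1\})=0$, Schweinsberg \cite{Sc} showed that it \emph{stays infinite}, so that $\tau_n\to\infty$, if and only if
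\[
s_n:=\sum_{m=2}^n\frac1{\gamma_m}\longrightarrow\infty .
\]
The Beta$(a,b)$-coalescent, given by $\Lambda(\dd r)=r^{a-1}(1-r)^{b-1}\dd r$, has dust when $a>1$ and stays infinite when $a\ge1$.

Kersting and Wakolbinger \cite{KW} proved that, for every $\Lambda$, $\tau_n/\log n\to1/\mu$ in probability, where $\mu:=\int|\log(1-r)|r^{-2}\Lambda(\dd r)\in(0,\infty]$. Central limit theorems in the presence of dust are in \cite{GIM,KW}. Without dust we have $\mu=\infty$, and less is known. For the Bolthausen--Sznitman coalescent, $\tau_n-\log\log n$ converges in law \cite{GM}, and the laws of large numbers of \cite{DK} describe short times. For the family
\begin{equation}\label{kw}
\Lambda(\dd r)=(1+\log(1/r))^{-\alpha}\dd r,\qquad 0<\alpha<1,
\end{equation}
it is conjectured in \cite[Section 1]{KW} that $\tau_n$ has order $(\log n)^\alpha$.

The work closest to ours is that of V\'echambre \cite[Theorems 2.1 and 2.2]{V}, who proved a large deviation principle (LDP) for $T_n^k/\log n$ for the Beta$(a,b)$-coalescent with $a>1$. He also found that the slope of the rate function is capped at $\lambda_k$. His proof uses the explicit form of the Beta rates. A related cut-off for the block masses of coalescents with dust is studied in \cite{V2}. We know of no other LDP for $T_n^k$. In this paper we remove all assumptions on $\Lambda$, find the correct speed when there is no dust, and pass from logarithmic to exact asymptotics when there is dust.

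We work with the \emph{fixation line}, an increasing Markov chain whose duality with $N_n$ is due to H\'enard \cite{H} (see also \cite{GaM}). Quotients of Gamma functions were used as test sequences for $N_n$ in the Beta case in \cite[Section 3.2]{V}. Our starting point is that, for the fixation line, they can be handled exactly for every $\Lambda$ (Lemma \ref{mellin}). For the exact asymptotics we use three further known ideas: the drift correction $f$ of Kersting, Schweinsberg and Wakolbinger \cite{KSW}, a level-dependent exponential tilt as in the theory of asymptotically homogeneous Markov chains \cite{K,DKW}, and the passage from a local limit theorem to tail probabilities of Bahadur and Rao \cite{BR}.

\section{Main results}

\subsection{Large deviation principle for every $\Lambda$}

If there is dust, set
\[
\Phi(\ell):=\int_{(0,1]}\big(1-(1-r)^\ell\big)\nu(\dd r)\in[-\infty,\infty),\qquad \ell\in\R,
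\]
with $\Phi(0)=0$. If there is no dust, set $\Phi(\ell):=+\infty$, $0$, $-\infty$ for $\ell>0$, $\ell=0$, $\ell<0$ respectively. Define
\begin{equation}\label{defI}
\I^k(x):=\sup\big\{x\min(\Phi(\ell),\lambda_k)-\ell\ :\ \ell\in\R,\ \Phi(\ell)>-\infty\big\},\qquad x\ge0,
\end{equation}
and $\I^k(x):=\infty$ for $x<0$.

\begin{theo}\label{thm1}
For every finite non-zero measure $\Lambda$ on $[0,1]$ and every $k\ge2$, the family $(T_n^k/\log n)$ satisfies an LDP with speed $\log n$ and good rate function $\I^k$. That is, for every Borel set $B\subset\R$, all limit points of
\[
\frac1{\log n}\log\P\Big(\frac{T^k_n}{\log n}\in B\Big)
\]
lie between $-\inf_{B^\circ}\I^k$ and $-\inf_{\overline B}\I^k$.
\end{theo}

Suppose that there is dust and that $\Lambda(\{1\})=0$. Let
\[
b:=\sup\Big\{c\ge0:\int(1-r)^{-c}\Lambda(\dd r)<\infty\Big\}\in[0,\infty].
\]
On $(-b,\infty)$ the function $\Phi$ is analytic, increasing and strictly concave. Let $\zeta$ be its inverse, defined on $\Theta:=\Phi((-b,\infty))$. Since $0<\lambda_k<\Phi(k)$, we have $\lambda_k\in\Theta$. With $x_k:=\zeta'(\lambda_k)$,
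\begin{equation}\label{formI}
\I^k(x)=\begin{cases}\theta x-\zeta(\theta)&\text{if }x=\zeta'(\theta),\ \theta\in\Theta,\ \theta\le\lambda_k,\\ \lambda_kx-\zeta(\lambda_k)&\text{if }x\ge x_k.\end{cases}
\end{equation}
For the Beta$(a,b)$-coalescent with $a>1$, $\Phi$ is the function $L_{a,b}$ of \cite{V}, and we recover the LDP proved there.

\subsection{Coalescents without dust}

Without dust, $\I^k(x)=\lambda_kx$ for $x\ge0$, which says nothing about the scale on which $T_n^k$ lives. That scale is $s_n=o(\log n)$. Set
\[
\beta_n:=-\frac1{s_n}\log\Lambda([1-1/n,1]).
\]

\begin{theo}\label{thm2}
Assume that there is no dust, that $\Lambda(\{1\})=0$ and that $s_n\to\infty$. Let $k\ge2$.
\begin{itemize}
\item[(i)] For every $x\ge0$, $\ s_n^{-1}\log\P(T_n^k>xs_n)\to-\lambda_k\max(x-1,0)$.
\item[(ii)] If $\liminf\beta_n>0$, then $T_n^k/s_n\to1$ in probability.
\item[(iii)] If $\beta_n\to\beta\in[0,\infty]$, then $(T_n^k/s_n)$ satisfies an LDP with speed $s_n$ and good rate function
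\[
\J^k(x):=\begin{cases}\infty&\text{if }x<0,\\ \beta(1-x)&\text{if }0\le x<1,\\ \lambda_k(x-1)&\text{if }x\ge1.\end{cases}
\]
\end{itemize}
\end{theo}

If $\Lambda$ has a bounded density, then $\beta=\infty$ and $\gamma_m/m=\int_{1/m}^1r^{-1}\Lambda(\dd r)+O(1)$. For the family \eqref{kw} we therefore get
\[
\frac{\tau_n}{(\log n)^\alpha}\longrightarrow\frac{1-\alpha}{\alpha}\quad\text{in probability},
\]
which confirms the conjecture of \cite{KW}. For $\alpha=1$ we get $s_n\sim\log n/\log\log n$. For the Beta$(1,b)$-coalescent, the LDP holds with $s_n\sim\log\log n$ and $\beta=\infty$.

In contrast with Theorem \ref{thm1}, part (iii) needs some hypothesis.

\begin{prop}\label{counter}
For each $k\ge2$ there is a measure $\Lambda$ as in Theorem \ref{thm2} for which $(T_n^k/s_n)$ satisfies no LDP with speed $s_n$.
\end{prop}

\subsection{Exact asymptotics for coalescents with dust}\label{secexact}

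Assume that there is dust, that $\Lambda(\{1\})=0$, and that $\Lambda$ is \emph{non-lattice}: there is no $d>0$ such that $\Lambda$ is carried by $\{1-e^{-dj}:j\ge1\}$. As in \cite{KSW}, let $f(y):=e^{-y}\Phi(e^y)$. This function decreases to $0$.

Fix a compact interval $K\subset\Theta$. By the implicit function theorem there is $y_0\ge0$ such that, for $y\ge y_0$ and $\theta\in K$, the equation
\[
\Phi(\ell)-f(y)\ell=\theta
\]
has a solution $\ell=\zeta_y(\theta)$ with $\Phi'(\ell)>f(y)$, which is a smooth function of $(\theta,f(y))\in K\times[0,f(y_0)]$ and tends to $\zeta(\theta)$ as $y\to\infty$. Put $\zeta_y:=\zeta_{y_0}$ for $y<y_0$, and
\[
Z_n(\theta):=\int_0^{\log n}\zeta_y(\theta)\,\dd y.
\]
Then $Z_n$ is convex, and $Z_n/\log n\to\zeta$ uniformly on $K$, together with all derivatives. Let $\mathcal N$ be the standard normal distribution function.

\begin{theo}\label{thm3}
Under these assumptions, let $k\ge2$.
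\begin{itemize}
\item[(i)] There is a positive continuous function $C_k$ on $\{\theta\in K:\theta<\lambda_k,\ \theta\ne0\}$ with the following property. Let $\theta_n\in K$ converge to a point $\theta$ of this set, and let $t_n=Z_n'(\theta_n)+o(\sqrt{\log n})$. Then
\[
\frac{C_k(\theta)}{\sqrt{\log n}}\,e^{Z_n(\theta_n)-\theta_nt_n}\sim\begin{cases}\P(T_n^k>t_n)&\text{if }\theta>0,\\ \P(T_n^k\le t_n)&\text{if }\theta<0.\end{cases}
\]
\item[(ii)] Suppose that $\lambda_k$ is interior to $K$. There is $D_k>0$ such that, if $t_n=Z_n'(\lambda_k)+\xi_n\sqrt{\zeta''(\lambda_k)\log n}$ with $\xi_n\to\xi\in(-\infty,\infty]$, then
\[
\P(T_n^k>t_n)\sim D_k\,\mathcal N(\xi)\,e^{Z_n(\lambda_k)-\lambda_kt_n}.
\]
\end{itemize}
\end{theo}

The next result says exactly when $Z_n$ can be replaced by $\zeta\log n$. Let $x_*:=\inf_\Theta\zeta'$, and consider the condition
\begin{equation}\label{logcond}
\int_{(0,1)}|\log r|\,r^{-1}\Lambda(\dd r)<\infty,
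\end{equation}
which also appears in \cite{GIM,KSW}.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm3} and \eqref{logcond}, there are positive constants $c_k(x)$ and $d_k$ such that
\begin{align*}
\P(T_n^k\le x\log n)&\sim c_k(x)\,(\log n)^{-1/2}\,n^{-\I^k(x)}&&\text{if }x_*<x<1/\mu,\\
\P(T_n^k>x\log n)&\sim c_k(x)\,(\log n)^{-1/2}\,n^{-\I^k(x)}&&\text{if }1/\mu<x<x_k,\\
\P(T_n^k>x\log n)&\sim \tfrac12d_k\,n^{-\I^k(x)}&&\text{if }x=x_k,\\
\P(T_n^k>x\log n)&\sim d_k\,n^{-\I^k(x)}&&\text{if }x>x_k.
\end{align*}
If \eqref{logcond} fails, then for each $x\ne x_k$ in these ranges the corresponding equivalence holds with no positive constant.
\end{cor}

Every Beta$(a,b)$-coalescent with $a>1$ is non-lattice, satisfies \eqref{logcond} and has $x_*=0$. In the setting of \cite{V}, the corollary thus gives an exact equivalent for every $x>0$ other than the typical value $1/\mu$.

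\begin{remark}
The constants above are obtained as limits, not in closed form. We do not prove exact asymptotics for lattice measures, for coalescents without dust, or for $x\le x_*$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{secfix} contains the tools on the fixation line. Theorem \ref{thm1} is proved in Section \ref{sec1}, Theorem \ref{thm2} and Proposition \ref{counter} in Section \ref{sec2}, and Theorem \ref{thm3} and Corollary \ref{cor} in Section \ref{sec3}. The appendix contains two elementary estimates. Except in Section \ref{secatom}, we assume from now on that $\Lambda(\{1\})=0$.

\section{The fixation line}\label{secfix}

\subsection{Duality and truncation}
For $m\ge2$ and $r\in(0,1)$, let $X$ be the index of the $(m-1)$-th failure in independent trials with success probability $r$, and set $M_{m,r}:=\max(X,m)$. The fixation line $(L_t)$ is the Markov chain on $\{2,3,\dots\}$ with jump rates
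\[
q(m,m'):=\int_{(0,1)}\P(M_{m,r}=m')\,\nu(\dd r)+\Lambda(\{0\})\binom m2\mathbf 1_{m'=m+1},\qquad m'>m .
\]
This is the chain of \cite{H} shifted by one. We write $\A$ for its generator, $\P_m$ for its law started at $m$, and $\sigma_n:=\inf\{t:L_t>n\}$. The following is \cite[Lemma 2.1]{H}. We recall a proof that allows an atom at $0$.

\begin{lemma}\label{dual}
For $2\le k\le n$, $T_n^k$ has the law of $\sigma_n$ under $\P_k$. The total jump rate of $L$ at $m$ is $\lambda_m$.
\end{lemma}

\begin{proof}
Let $2\le m\le p$. The event $\{M_{m,r}>p\}$ says that there are at most $m-2$ failures among the first $p$ trials. So $L$ jumps from $m$ above $p$ at the rate at which $N_n$ jumps from $p$ below $m$; the contributions of $\Lambda(\{0\})$ also agree. Taking $p=m$ gives the second claim. Moreover, the two generators act in the same way on the function $\mathbf 1_{m\le p}$. After lumping the states of $L$ above $n$, both chains are finite, so $\P(N_n(t)\ge k)=\P_k(L_t\le n)$.
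\end{proof}

Let $\Lambda_\eps$ be the restriction of $\Lambda$ to $[0,1-\eps]$, and let $\kappa_\eps:=\nu((1-\eps,1))$, which tends to $0$ with $\eps$. In the Poisson construction of the coalescent \cite{P}, the events with $r>1-\eps$ arrive at rate $\kappa_\eps$, independently of the others. Hence, for any event $E$ determined by $N_n$ on $[0,t]$,
\begin{equation}\label{thin}
\P_\Lambda(E)\ge e^{-\kappa_\eps t}\,\P_{\Lambda_\eps}(E).
\end{equation}
Since $q(m,m+1)>0$, every state $m\ge k$ can be reached from $k$.

\subsection{Quotients of Gamma functions}
For $\ell\in\mathbb C$ and $m>1+\Re\ell$, set
\[
g_\ell(m):=\frac{\Gamma(m-\ell)}{\Gamma(m)},\qquad \Phi_m(\ell):=-\frac{\A g_\ell(m)}{g_\ell(m)}.
\]
Note that $g_\ell(m)\sim m^{-\ell}$ and $g_\ell(m+1)/g_\ell(m)=1-\ell/m$.

\begin{lemma}\label{mellin}
Let $j:=m-1>\Re\ell$. For $r\in(0,1)$,
\begin{equation}\label{id}
\frac{\E[g_\ell(M_{m,r})]}{g_\ell(m)}=\frac{j(1-r)^\ell-\ell(1-r)^j}{j-\ell}.
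\end{equation}
If there is dust and $\Phi(\Re\ell)>-\infty$, then
\begin{equation}\label{id2}
\Phi_m(\ell)=\frac{j\Phi(\ell)-\ell\Phi(j)}{j-\ell}.
\end{equation}
With or without dust, $\Phi_m(\ell)\to\Phi(\ell)$ as $m\to\infty$ for every real $\ell$ with $\Phi(\ell)>-\infty$.
\end{lemma}

\begin{proof}
We have $\P(X=j+p)=\frac{\Gamma(j+p)}{\Gamma(j)p!}(1-r)^jr^p$. By the binomial series,
\[
\E[g_\ell(X)]=\frac{(1-r)^j}{\Gamma(j)}\sum_{p\ge0}\frac{\Gamma(j-\ell+p)}{p!}r^p=g_\ell(j)(1-r)^\ell.
\]
Now $M_{m,r}=X$ unless $X=j$, which has probability $(1-r)^j$. Thus
\[
\E[g_\ell(M_{m,r})]=g_\ell(j)(1-r)^\ell+(1-r)^j(g_\ell(m)-g_\ell(j)).
\]
Since $g_\ell(j)/g_\ell(m)=j/(j-\ell)$, this is \eqref{id}. Integration gives \eqref{id2}. With dust, $\Phi(j)/j\to0$, and the convergence follows. Without dust, only $\ell>0$ needs attention. Then $1-\E[g_\ell(M_{m,r})]/g_\ell(m)$ is non-negative and tends to $1-(1-r)^\ell$, and the atom at $0$ contributes $\Lambda(\{0\})j\ell/2$. Fatou's lemma gives $\Phi_m(\ell)\to\infty$.
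\end{proof}

\begin{lemma}\label{chernoff}
Let $h$ be positive and monotone on $\{m\ge m_0\}$, with $\A h\le-\theta h$ there. Let $n\ge m_0\ge k$ and $t\ge0$. With $C$ independent of $n$ and $t$, the following hold.
\begin{itemize}
\item[(a)] If $\theta\ge0$ and $h$ is non-increasing, then $\P_m(\sigma_n>t)\le e^{-\theta t}h(m)/h(n)$ for $m_0\le m\le n$. If also $\theta<\lambda_k$, then $\P(T_n^k>t)\le Ce^{-\theta t}/h(n)$.
\item[(b)] If $\theta\le0$ and $h$ is non-decreasing, then $\P(T_n^k\le t)\le Ce^{-\theta t}/h(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $\P_m$ with $m\ge m_0$, the process $e^{\theta(t\wedge\sigma_n)}h(L_{t\wedge\sigma_n})$ is a supermartingale. This gives the first bound.

For $m<m_0$ the sum $\sum_{m'>m_0}q(m,m')h(m')$ is finite. This is clear in case (a), and in case (b) it follows from the coupling $M_{m,r}\le M_{m_0,r}$. When $\theta<\lambda_k$, we can therefore choose successively $h(m_0-1),\dots,h(k)$, all at least $h(m_0)$, such that $(\lambda_m-\theta)h(m)\ge\sum_{m'}q(m,m')h(m')$. The same process is then a supermartingale under $\P_k$. It is at least $e^{\theta t}h(n)$ on $\{\sigma_n>t\}$ in case (a), and on $\{\sigma_n\le t\}$ in case (b). We conclude by Lemma \ref{dual}.
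\end{proof}

\section{Large deviation principle for every $\Lambda$}\label{sec1}

The function $\I^k$ is convex, lower semicontinuous, finite on $(0,\infty)$, and tends to infinity at infinity. In particular it is a good rate function, and $\I^k(x)\to\I^k(0)$ as $x\downarrow0$. Write
\[
p_n(x,\delta):=\P(|T_n^k/\log n-x|<\delta).
\]

\subsection{Upper bound}
Take $\ell\neq0$ with $\Phi(\ell)>-\infty$, and $\theta<\min(\Phi(\ell),\lambda_k)$ of the same sign as $\ell$. By Lemma \ref{mellin}, Lemma \ref{chernoff} applies to $h=g_\ell$. It bounds $\P(T_n^k>t)$ if $\ell>0$, and $\P(T_n^k\le t)$ if $\ell<0$, by $Cn^\ell e^{-\theta t}$. The case $\ell=1$ gives exponential tightness. In all cases $p_n(x,\delta)\le Cn^{\ell-\theta x+|\theta|\delta}$. Optimizing over $\theta$ and $\ell$ gives
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\log p_n(x,\delta)}{\log n}\le-\I^k(x).
\]
Covering compact sets by small intervals yields the upper bound for all closed sets.

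\subsection{Lower bound}
It suffices to prove that, for $x>0$,
\begin{equation}\label{LB}
\lim_{\delta\to0}\liminf_{n\to\infty}\frac{\log p_n(x,\delta)}{\log n}\ge-\I^k(x).
\end{equation}
Under $\P_k$ we can write
\begin{equation}\label{split}
\sigma_n=\mathbf e+\sigma_n',
\end{equation}
where the holding time $\mathbf e$ at $k$ is exponential with parameter $\lambda_k$ and independent of $\sigma'_n$.

\emph{Case 1: no dust.} The upper bound shows that $\sigma'_n/\log n\to0$ in probability. So \eqref{LB}, with $\I^k(x)=\lambda_kx$, follows from \eqref{split}.

\emph{Case 2: dust, and $\Lambda$ is carried by $[0,1-\eps]$.} Then $b=\infty$, and $\Phi'$ decreases from $\infty$ to $0$. Let $x':=\min(x,x_k)$ and choose $\ell$ with $\Phi'(\ell)=1/x'$. By \eqref{formI},
\[
\I^k(x)=x'\Phi(\ell)-\ell+\lambda_k(x-x').
\]
Let $\Q_m$ be the law of the chain with rates $q(p,p')g_\ell(p')/g_\ell(p)$ started at a large state $m$. At the state $p$, its generator multiplies $g_{\ell+\eta}/g_\ell$ by $\Phi_p(\ell)-\Phi_p(\ell+\eta)$. Taking $\eta<0$ shows that this chain does not explode. For any fixed $\eta\ne0$ and all large $m$, Lemma \ref{mellin} gives
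\[
\Q_m[L_t^{-\eta}]\le C_m\exp\big(-t(\Phi(\ell+\eta)-\Phi(\ell)-\eta^2)\big).
\]
Apply Markov's inequality with a small $\eta$ of each sign. We find that, for every $\delta'>0$ and all large $m$,
\[
\Q_m\big(|t^{-1}\log L_t-1/x'|>\delta'\big)\to0\quad\text{as }t\to\infty.
\]

Fix $\delta\in(0,x')$, put $t_\pm:=(x'\pm\delta)\log n$, and let
\[
E_n:=\{L_{t_-}\le n<L_{t_+}\le n^{1+2\delta/x'}\}.
\]
Choose $m$ so large that $\Q_m(E_n)\to1$ and $|\Phi_p(\ell)-\Phi(\ell)|\le\delta$ for all $p\ge m$. The density of $\P_m$ with respect to $\Q_m$ up to time $t_+$ is
\[
\frac{g_\ell(m)}{g_\ell(L_{t_+})}\exp\Big(-\int_0^{t_+}\Phi_{L_s}(\ell)\,\dd s\Big).
\]
Hence $\P_m(E_n)\ge n^{\ell-x'\Phi(\ell)-C\delta+o(1)}$, with $C$ independent of $\delta$. Under $\P_k$, the chain stays at $k$ until time $(x-x')\log n$ and is at $m$ one unit of time later with probability $c\,n^{-\lambda_k(x-x')}$, where $c>0$. The Markov property gives $p_n(x,2\delta)\ge n^{-\I^k(x)-C\delta+o(1)}$, which proves \eqref{LB}.

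\emph{Case 3: dust, general $\Lambda$.} By \eqref{thin} and Case 2, the left-hand side of \eqref{LB} is at least $-\sup_\ell G_\eps(\ell)$, where
\[
G_\eps(\ell):=x\min\big(\Phi^{\Lambda_\eps}(\ell)+\kappa_\eps,\ \lambda_k^{\Lambda_\eps}+\kappa_\eps\big)-\ell.
\]
As $\eps\downarrow0$, the two arguments of the minimum decrease to $\Phi(\ell)$ and $\lambda_k$. Each $G_\eps$ is continuous and tends to $-\infty$ at $\pm\infty$. The sets $\{G_\eps\ge c\}$ are thus compact and nested, so $\sup G_\eps$ decreases to $\sup_\ell\lim_\eps G_\eps(\ell)=\I^k(x)$. This proves \eqref{LB}.

\subsection{An atom at $1$}\label{secatom}
Let $\Lambda=\Lambda_0+a\delta_1$ with $a>0$ and $\Lambda_0(\{1\})=0$. Then $T_n^k$ is the minimum of the same time for $\Lambda_0$ and of an independent exponential variable with parameter $a$. If $\Lambda_0=0$, the LDP with $\I^k(x)=ax$ is immediate. Otherwise the contraction principle \cite[Theorem 4.2.1]{DZ} gives an LDP with rate function $ax+\inf_{x'\ge x}\I^k_0(x')$ for $x\ge0$, where the index $0$ refers to $\Lambda_0$.

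On the other hand, \eqref{defI} gives $\I^k(x)=ax+\I_0^{+}(x)$, where $\I_0^{+}$ is defined like $\I_0^k$ but with the supremum restricted to $\ell\ge0$. The function $\I_0^+$ is non-decreasing. Since $\Phi_0(\ell)\le\mu_0\ell$ for $\ell\neq0$, it vanishes on $[0,1/\mu_0]$ and equals $\I^k_0$ on $[1/\mu_0,\infty)$. Hence $\I_0^+(x)=\inf_{x'\ge x}\I_0^k(x')$. This completes the proof of Theorem \ref{thm1}. \qed

\section{Coalescents without dust}\label{sec2}

We work under the assumptions of Theorem \ref{thm2}. They force $\Lambda(\{0\})=0$, so
\[
\gamma_m=\int\big(mr-1+(1-r)^m\big)\nu(\dd r)=m(m-1)\int\!\!\int_0^r(r-u)(1-u)^{m-2}\,\dd u\,\nu(\dd r).
\]
Put $a_m:=m/\gamma_m$. By the first formula and the absence of dust, $a_m$ decreases to $0$. By the second, $(m-1)a_m$ is non-decreasing.

\subsection{A family of test functions}
Set $h_\theta(m):=\exp(-\theta s_{m-1})$ and $\beta_-:=\liminf\beta_n$.

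\begin{lemma}\label{lyap}
If $\theta>0$ or $-\beta_-<\theta<0$, then $\limsup_{m\to\infty}\A h_\theta(m)/h_\theta(m)\le-\theta$.
\end{lemma}

\begin{proof}
For $m'\ge m$ let $\Delta:=s_{m'-1}-s_{m-1}=\sum_{p=m}^{m'-1}a_p/p$. The two monotonicity properties give
\begin{equation}\label{sandwich}
a_m\Big(1-\frac{m-1}{m'-1}\Big)\le\Delta\le a_m\log\frac{m'-1}{m-1}.
\end{equation}

Let $\theta>0$. We have $g_1(m)=1/(m-1)$, and \eqref{id} gives $\Phi_m(1)=\gamma_{m-1}/(m-2)\ge1/a_m$. By the lower bound in \eqref{sandwich} and concavity,
\[
-\frac{\A h_\theta(m)}{h_\theta(m)}=\sum_{m'}q(m,m')(1-e^{-\theta\Delta})\ge(1-e^{-\theta a_m})\Phi_m(1)\ge\frac{1-e^{-\theta a_m}}{a_m}\longrightarrow\theta.
\]

Now let $\theta=-c$ with $0<c<\beta_-$. Take $m$ so large that $ca_m\le1$, and let $j=m-1$. With $m'=M_{m,r}$ we have $\A h_\theta(m)/h_\theta(m)=\int\E[e^{c\Delta}-1]\,\nu(\dd r)$. By \eqref{sandwich} and Bernoulli's inequality,
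\begin{equation}\label{bern}
\E[e^{c\Delta}-1]\le\frac{ca_m}{j}\E[M_{m,r}-m]=\frac{ca_m}j\Big(\frac{jr}{1-r}-1+(1-r)^j\Big).
\end{equation}
So the integral over $r\le1/2$ is at most $ca_m(1/a_{m-1}+2\Lambda([0,1]))\le c+o(1)$.

For fixed $r>1/2$, the right-hand side of \eqref{bern} tends to $0$. It remains to dominate the left-hand side. Let $R:=\lceil1/(1-r)\rceil$. Grouping terms in blocks of length $m$ gives
\[
\sum_{p=m}^{mR-1}\frac{a_p}p\le\sum_{l=1}^{R-1}\frac{a_{lm}}l\le a_m+s_R.
\]
Bounding the other terms as in \eqref{sandwich}, we get $e^{c\Delta}\le e^{1+cs_R}\max(1,(m'-1)/(mR-1))$. Since $\E[M_{m,r}-1]\le j/(1-r)\le mR-1$, it follows that $\E[e^{c\Delta}]\le2e^{1+cs_R}$.

For $c<c'<\beta_-$ we have $\Lambda(R>n)\le\Lambda([1-1/n,1])\le Ce^{-c's_n}$. As $(s_n)$ has bounded increments, $e^{cs_R}$ is $\Lambda$-integrable. By dominated convergence, the integral over $r>1/2$ tends to $0$.
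\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\emph{Upper bounds.} Apply Lemma \ref{chernoff} to $h_\theta$, with an exponent slightly smaller than $\theta$. Letting $\theta\uparrow\lambda_k$, respectively $\theta\downarrow-\beta_-$, we obtain
\begin{align*}
\limsup_n s_n^{-1}\log\P(T_n^k\ge xs_n)&\le-\lambda_k(x-1)&&(x>1),\\
\limsup_n s_n^{-1}\log\P(T_n^k\le xs_n)&\le-\beta_-(1-x)&&(0\le x<1).
\end{align*}
This proves (ii) and the upper bounds in (i) and (iii).

\emph{Lower bounds for $x\ge1$.} We have $0\le\gamma_m-\gamma_m^{\Lambda_\eps}\le\kappa_\eps m=o(\gamma_m)$, so $s_n^{\Lambda_\eps}\sim s_n$. Part (ii) applies to $\Lambda_\eps$. Thus, under $\Lambda_\eps$, both $\sigma_n/s_n$ and $\sigma'_n/s_n$ tend to $1$ in probability. By \eqref{split} and \eqref{thin}, for $\delta>0$ and large $n$,
\[
\P(x<T_n^k/s_n<x+\delta)\ge\exp\big(-(\kappa_\eps(x+\delta)+\lambda_k(x-1+\delta))s_n\big).
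\]
Let $\eps$ and $\delta$ tend to $0$. This gives the lower bound in (iii) at points $x\ge1$. It also completes (i), the case $x<1$ following from $x=1$ by monotonicity.

\emph{Lower bounds for $x<1$.} We may assume that $\beta<\infty$ and, by continuity of $\J^k$ on $[0,1]$, that $x>0$. Fix $\delta\in(0,x)$. Put $t:=xs_n$, and choose $n'$ with $s_{n'}\sim(1-x+\delta)s_n$. Under $\Lambda_\eps$, part (ii) gives $\P(N_n(t)\ge k)\to1$. Still under $\Lambda_\eps$, Lemmas \ref{dual}, \ref{chernoff}(a) and \ref{lyap} give, for $\theta'<1$ close to $1$,
\[
\P(N_n(t)>n')=\P_{n'+1}(\sigma_n>t)\le\exp\big(-\theta'xs_n+(x-\delta+o(1))s_n\big)\longrightarrow0.
\]
By \eqref{thin}, under $\Lambda$ the event $\{k\le N_n(t)\le n'\}$ has probability at least $e^{-\kappa_\eps t}/2$ for large $n$.

From any state $p\in\{2,\dots,n'\}$, all blocks merge at once at rate $\lambda_{p,p}\ge e^{-1}\Lambda([1-1/n',1])$. Therefore
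\begin{equation}\label{bigjump}
\P(\tau_p\le1)\ge1-\exp\big(-e^{-1}\Lambda([1-1/n',1])\big),\qquad 2\le p\le n'.
\end{equation}
The Markov property at time $t$ now yields
\[
\P(t<T_n^k\le t+1)\ge\exp\big(-(\kappa_\eps x+\beta(1-x+\delta)+o(1))s_n\big).
\]
Letting $\eps$ and $\delta$ tend to $0$ completes the proof. \qed

\subsection{Proof of Proposition \ref{counter}}
Let $\Lambda$ be the sum of Lebesgue measure on $[0,1/2]$ and of $\sum_i(\log n_i)^{-1}\delta_{1-1/n_i}$, where the integers $n_i\geq3$ are chosen below. Let $\Lambda^{(i)}$ be the same measure with only the first $i$ atoms. All these measures have $s_n\sim\log\log n$.

Given $n_1,\dots,n_i$, Theorem \ref{thm2}(iii) with $\beta=\infty$ provides $p_i>n_i$ such that the event $E_i:=\{T^k_{p_i}\le\frac12\log\log p_i\}$ has probability at most $(\log p_i)^{-i}$ under $\Lambda^{(i)}$. Choose $n_{i+1}$ with $\log n_{i+1}\ge8(\log p_i)^{i+1}$. The atoms of index larger than $i$ then have total $\nu$-mass at most $(\log p_i)^{-i-1}$. Hence $\P_\Lambda(E_i)\le2(\log p_i)^{-i}$.

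By the lower bound along $(p_i)$, the rate function of an LDP would be infinite on $(-\infty,1/3)$. But \eqref{bigjump} gives $\P_\Lambda(T^k_{n_i}\le1)\ge\exp(-(1+o(1))s_{n_i})$. This contradicts the upper bound on $[0,1/4]$. \qed

\section{Exact asymptotics for coalescents with dust}\label{sec3}

We work under the assumptions of Section \ref{secexact}. The coalescent stays infinite, so $L$ does not explode. All estimates below, and the meaning of ``large $m$'', are uniform in $\theta\in K$.

Let $\Pi$ be the image of $\nu$ under $r\mapsto-\log(1-r)$. We write $Y_t:=\log L_t$, $\ell_y:=\zeta_y(\theta)$ and $h(m):=e^{-Z_m(\theta)}$. For $y\ge y_0$ set
\[
\Psi_y(u):=\int(e^{iuz}-1)e^{-\ell_yz}\,\Pi(\dd z)-iuf(y),\qquad\mu_y:=\Phi'(\ell_y)-f(y)=\frac1{\zeta_y'(\theta)}.
\]
Then $\Psi_y'(0)=i\mu_y$, and $\mu_y$ is bounded away from $0$ and $\infty$. Fix $\eta>0$ with $\min_K\zeta-6\eta>-b$, and put
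\[
v(y):=e^{-y}+\int_y^\infty e^{-\eta(y'-y)}|f'(y')|\,\dd y',\qquad\delta_m:=\frac1m+f(\log m-1).
\]
The sequence $\delta_m$ decreases to $0$, and
\begin{equation}\label{vprop}
v(y)\le e^\eta\int_{y-1}^yv,\qquad\int_{\log m-1}^\infty v\le C\delta_m.
\end{equation}

\subsection{The tilted chain}

\begin{lemma}\label{symbol}
Fix $U>0$ and let $h_u(m):=h(m)m^{iu}$. For large $m$ and $y=\log m$,
\[
\frac{\A h_u(m)}{h_u(m)}+\theta=\Psi_y(u)+V_m(u),
\]
where $V_m$ and its first three derivatives are bounded by $Cv(y)$ on $[-U,U]$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, it suffices to bound $V_m(u)$ for complex $u$ with $|\Re u|\le U+1$ and $|\Im u|\le\eta$. Write $\zeta=\zeta(\theta)$ and $\ell:=\ell_y-iu$. For large $m$ we have $\Re\ell\ge\zeta-2\eta$. Since $|f'|\le f$, \eqref{id2} gives $\Phi_m(\ell)=\Phi(\ell)-\ell f(y)+O(1/m)$. By the definition of $\ell_y$,
\[
\theta-\Phi_m(\ell)=\Psi_y(u)+O(1/m).
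\]
It remains to compare $h_u$ with $g_\ell$. With $z:=\log(m'/m)$,
\[
\frac{g_\ell(m')}{g_\ell(m)}=\prod_{p=m}^{m'-1}\Big(1-\frac\ell p\Big)=e^{-\ell z+O(z/m)},\qquad\frac{h_u(m')}{h_u(m)}=e^{-\ell z+O(z(f(y)-f(y+z)))}.
\]
For large $m$, both error terms are at most $\eta z$. Also $f(y)-f(y+z)\le e^{\eta z}v(y)$. So the two quotients differ by at most $Cv(y)ze^{-(\zeta-4\eta)z}$.

Finally, for large $m$,
\[
\frac{g_{\zeta-6\eta}(m')}{g_{\zeta-6\eta}(m)}-\frac{g_{\zeta-3\eta}(m')}{g_{\zeta-3\eta}(m)}\ge e^{-(\zeta-5\eta)z}-e^{-(\zeta-4\eta)z}\ge\eta ze^{-(\zeta-4\eta)z}.
\]
Therefore
\begin{equation}\label{moment}
\sum_{m'}q(m,m')\,ze^{-(\zeta-4\eta)z}\le\frac{\Phi_m(\zeta-3\eta)-\Phi_m(\zeta-6\eta)}\eta\le C,
\end{equation}
and the lemma follows.
\end{proof}

From now on, $\Q_m$ is the law of the chain with rates $q(p,p')h(p')/h(p)$ started at a large state $m$. By \eqref{moment}, $Y$ has bounded mean drift under $\Q_m$, so there is no explosion. As $\A h(p)/h(p)=-\theta+V_p(0)$, we have
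\[
\omega_t^m(\dd y):=e^{\theta t}\,\E_m\Big[\frac{h(L_t)}{h(m)};\,Y_t\in\dd y\Big]=\Q_m\Big[\exp\Big(\int_0^tV_{L_s}(0)\,\dd s\Big);\,Y_t\in\dd y\Big].
\]

\begin{lemma}\label{green}
Let $\mathcal V:=\int_0^\infty|V_{L_s}(0)|\,\dd s$. For large $m$ and all $t\ge0$,
\[
\Q_m[e^{2\mathcal V}]\le1+C\delta_m,\qquad\omega^m_t(\R)\le C,\qquad\int_0^\infty\!\!\int v(y)\,\omega_s^m(\dd y)\,\dd s\le C\delta_m.
\]
\end{lemma}

\begin{proof}
Choose $[r_0,r_1]\subset(0,1)$ of positive $\nu$-mass. Uniformly for $r\in[r_0,r_1]$, $M_{p,r}/p\to1/(1-r)$ in probability. So there are $z_0,c>0$ such that, under $\Q_m$, $Y$ makes jumps larger than $z_0$ at rate at least $c$. The time that $Y$ spends in a unit interval thus has a uniformly bounded second moment.

With \eqref{vprop} this gives $\sup_{m'\ge m}\Q_{m'}[\mathcal V]\le C\delta_m$. By the Markov property, $\Q_m[\mathcal V^p]\le p!\,(C\delta_m)^p$ for all $p$ (Khas'minskii's argument). The first two bounds follow. By the Cauchy--Schwarz inequality, $\int_0^\infty\omega^m_s([x,x+1])\,\dd s\le C$ for all $x$. The third bound then follows from \eqref{vprop}.
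\end{proof}

\subsection{A local limit theorem}
Let $\mathcal D$ be the set of functions $\varphi(y)=\frac1{2\pi}\int e^{iuy}\hat\varphi(u)\,\dd u$ with $\hat\varphi\in C_c^\infty(\R)$. Write $\br t:=1+t$. For $\theta\in K$ put $B(\theta):=-\Phi''(\zeta(\theta))$, so that $\zeta''=B\,(\zeta')^3$. We consider sequences such that
\begin{equation}\label{regime}
\theta_n\to\theta,\qquad t_n=Z'_n(\theta_n)+(\xi+o(1))\sqrt{\zeta''(\theta)\log n},\qquad\xi\in\R.
\end{equation}
A measure indexed by $t_n$ is always built with the parameter $\theta_n$.

\begin{lemma}\label{lltlarge}
For large $m$, all $t\ge0$ and all $x\in\R$, we have $\omega_t^m([x,x+1])\le C\br t^{-1/2}$. For each $\varphi\in\mathcal D$ and all large $m$, under \eqref{regime},
\[
\limsup_{n\to\infty}\Big|\sqrt{2\pi B(\theta)t_n}\int\varphi(y-\log n)\,\omega^m_{t_n}(\dd y)-e^{-\xi^2/2}\int\varphi\Big|\le C_\varphi\delta_m.
\]
\end{lemma}

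\begin{proof}
We compare $Y$ with a process with independent increments, whose coefficients are frozen along the deterministic path that ends at the target $x$.

\emph{Step 1: the comparison formula.} Fix $\varphi\in\mathcal D$, with $\hat\varphi$ supported in $[-U,U]$, and fix $x\in\R$. Write $\omega=\omega^m$. Define $\rho$ by $\rho(0)=x$ and $\rho'(w)=-\mu_{\bar\rho(w)}$, where $\bar\rho:=\max(\rho,\log m)$. Set
\begin{gather*}
\psi_w(u):=\int_0^w\big(\Psi_{\bar\rho(w')}(u)-iu\mu_{\bar\rho(w')}\big)\,\dd w',\\
F(w,y):=\frac1{2\pi}\int\hat\varphi(u)\,e^{iu(y-\rho(w))+\psi_w(u)}\,\dd u.
\end{gather*}
Then $F(0,y)=\varphi(y-x)$, and differentiating in $w$ multiplies the integrand by $\Psi_{\bar\rho(w)}(u)$.

By Lemma \ref{symbol} and Dynkin's formula under $\Q_m$, in which all terms are bounded on bounded time intervals,
\[
\frac{\dd}{\dd s}\int e^{iuy}\omega_s(\dd y)=\int\big(\Psi_y(u)+V_{e^y}(u)\big)e^{iuy}\,\omega_s(\dd y).
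\]
Differentiating $s\mapsto\int F(t-s,y)\,\omega_s(\dd y)$, we obtain
\begin{equation}\label{duhamel}
\int\varphi(y-x)\,\omega_t(\dd y)-F(t,\log m)=\int_0^t\!\!\int R(t-s,y)\,\omega_s(\dd y)\,\dd s,
\end{equation}
where
\[
R(w,y):=\frac1{2\pi}\int\hat\varphi(u)\big(\Psi_y(u)-\Psi_{\bar\rho(w)}(u)+V_{e^y}(u)\big)e^{iu(y-\rho(w))+\psi_w(u)}\,\dd u.
\]

\emph{Step 2: pointwise bounds.} Since $\Lambda$ is non-lattice, $\Re\Psi_y(u)\le-cu^2$ on $[-U,U]$, uniformly in $y\geq y_0$. So $\psi_w$ satisfies the assumptions of Lemma \ref{fourier}. The function $\Psi_y-\Psi_{\bar\rho}$ vanishes at $u=0$, and its $C^3$ norm on $[-U,U]$ is at most $C|f(y)-f(\bar\rho)|$. Put
\[
P_w(d):=\Big(1+\frac{|d|}{\sqrt{\br w}}\Big)^{-3},\qquad\tilde P_w(d):=\br w^{-1/2}\Big(1+\frac{|d|}{\sqrt{\br w}}\Big)^{-2}.
\]
Lemma \ref{fourier} gives $|F(w,y)|\le C\br w^{-1/2}$ and $|R|\le C(R_1+R_2)$, where, with $\rho=\rho(w)$,
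\begin{align*}
R_1(w,y)&:=\br w^{-1}P_w(y-\rho)\int_{\log m}^\infty|f'(y')|\,\mathbf 1_{|y'-\rho|\le|y-\rho|}\,\dd y',\\
R_2(w,y)&:=\br w^{-1/2}P_w(y-\rho)\,v(y).
\end{align*}
Here we used that $|f(y)-f(\bar\rho)|$ is the integral of $|f'|$ over the points $y'\ge\log m$ lying between $y$ and $\rho$.

\emph{Step 3: the error term.} Let
\[
\mathcal M_t:=\sup_{s\le t}\ \sup_{x'\in\R}\ \br s^{1/2}\omega_s([x',x'+1]),
\]
which is finite by Lemma \ref{green}. Write $w=t-s$.

If $s\le t/2$, then $\br w\ge\br t/2$, and
\[
R_1(w,y)\le C\br t^{-1/2}\int_{\log m}^\infty|f'(y')|\,\tilde P_w(y'-\rho(w))\,\dd y',\qquad R_2(w,y)\le C\br t^{-1/2}v(y).
\]
By Lemmas \ref{green} and \ref{charint}, these values of $s$ contribute at most $C\delta_m\br t^{-1/2}$ to \eqref{duhamel}.

If $s\ge t/2$, then $\omega_s$ gives mass at most $C\mathcal M_t\br t^{-1/2}$ to each unit interval. Summing over unit intervals,
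\[
\int_{|y-\rho|\ge d}P_w(y-\rho)\,\omega_s(\dd y)\le C\mathcal M_t\br t^{-1/2}\br w\tilde P_w(d).
\]
We use this and Fubini's theorem for $R_1$, and the first inequality in \eqref{vprop} for $R_2$. This gives
\[
\int(R_1+R_2)(w,y)\,\omega_s(\dd y)\le\frac{C\mathcal M_t}{\br t^{1/2}}\int_{\log m-1}^\infty\big(|f'(y')|+v(y')\big)\tilde P_w(y'-\rho(w))\,\dd y'.
\]
Integrating in $w$ with Lemma \ref{charint}, and adding the two contributions, we get
\begin{equation}\label{error}
\Big|\int\varphi(y-x)\,\omega_t(\dd y)-F(t,\log m)\Big|\le C_\varphi\,\delta_m(1+\mathcal M_t)\br t^{-1/2}.
\end{equation}

Take one $\varphi\in\mathcal D$ with $\varphi\ge\mathbf 1_{[0,1]}$, for instance a multiple of the square of a real element of $\mathcal D$ that has no zero on $[0,1]$. Applying \eqref{error} at all times $s\le t$ and all $x$ gives $\mathcal M_t\le C+C\delta_m(1+\mathcal M_t)$. For large $m$ this implies $\mathcal M_t\le C$, which is the first claim.

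\emph{Step 4: the main term.} Take $x=\log n$ and assume \eqref{regime}, with $m$ fixed. Then $t_n\sim\zeta'(\theta)\log n$. The path $\rho$ reaches $\log m$ at time $\int_{\log m}^{\log n}\dd y/\mu_y=Z'_n(\theta_n)+O(1)$, and its speed is always $(1+O(\delta_m)+o(1))/\zeta'(\theta)$. Hence $d_n:=\log m-\rho(t_n)$ satisfies
\[
\frac{d_n^2}{B(\theta)t_n}=(1+O(\delta_m))\xi^2+o(1).
\]
Moreover, $\rho(w)\ge\log\log n$ for all $w\in[0,t_n]$ outside a set of measure $o(t_n)$. So $\psi_{t_n}(u/\sqrt{t_n})\to-B(\theta)u^2/2$. Rescaling $u$ and using dominated convergence, we obtain
\[
\sqrt{2\pi B(\theta)t_n}\,F(t_n,\log m)=\exp\Big(-\frac{d_n^2}{2B(\theta)t_n}\Big)\int\varphi+o(1).
\]
Together with \eqref{error}, this proves the second claim.
\end{proof}

We now pass to small initial states. We consider two cases for an initial measure $\pi$ and a compact set $K_1\subset K$:
\begin{itemize}
\item $\pi$ is the Dirac mass at $k$, and $K_1\subset(-\infty,\lambda_k)$;
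\item $\pi=q(k,\cdot)$, which is carried by $\{m>k\}$, and $K_1\subset(0,\lambda_{k+1})$.
\end{itemize}
For $\theta\in K_1$ set $\Omega_t(\dd y):=e^{\theta t}\,\E_\pi[h(L_t);Y_t\in\dd y]$.

\begin{prop}\label{llt}
In both cases, $\Omega_t([x,x+1])\le C\br t^{-1/2}$ for all $t$, $x$ and $\theta\in K_1$. There is a positive continuous function $H_\pi$ on $K_1$ such that, under \eqref{regime} with $\theta_n\in K_1$,
\[
\sqrt{2\pi B(\theta)t_n}\ \Omega_{t_n}(\log n+\dd y)\longrightarrow H_\pi(\theta)\,e^{-\xi^2/2}\,\dd y\quad\text{vaguely}.
\]
\end{prop}

\begin{proof}
Fix a large $m$ and let $W_m:=e^{\theta\sigma_m}h(L_{\sigma_m})$. Before time $\sigma_m$, the chain visits finitely many states, and their jump rates exceed $\max K_1$. Also $h(p)\le Cp^{-\ell}$ with $\ell=\min_K\zeta-\eta>-b$, and $p\mapsto p^{-\ell}$ is integrable against each $q(m',\cdot)$. In the second case $h$ is bounded, hence $\pi$-integrable. It follows that, for some $c>0$,
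\[
\E_\pi\Big[\sup_{\theta\in K_1}W_m;\,\sigma_m\ge s\Big]+e^{\theta s}\,\E_\pi[h(L_s);\,\sigma_m>s]\le C_me^{-cs},\qquad s\ge0.
\]
By the strong Markov property and Lemma \ref{green}, $\Omega_t$ is the sum of
\[
\E_\pi\big[W_m\,\omega_{t-\sigma_m}^{L_{\sigma_m}};\ \sigma_m\le t/2\big]
\]
and of a measure of mass at most $C_me^{-ct/2}$. The first claim now follows from Lemma \ref{lltlarge}.

The function $H_m(\theta):=\E_\pi[W_m]$ is positive and continuous. For $m'>m$, Lemma \ref{green} gives
\[
H_{m'}=\E_\pi\Big[W_m\,\Q_{L_{\sigma_m}}\Big[\exp\int_0^{\sigma_{m'}}V_{L_s}(0)\,\dd s\Big]\Big]=(1+O(\delta_m))H_m.
\]
So $H_m$ converges uniformly on $K_1$ to a positive continuous function $H_\pi$.

Let $\varphi\in\mathcal D$. Condition \eqref{regime} is unchanged when a constant is subtracted from $t_n$. We can therefore apply Lemma \ref{lltlarge} inside the expectation, use dominated convergence as $n\to\infty$, and then let $m\to\infty$. This proves the stated convergence against $\varphi$. The rescaled measures are uniformly bounded on unit intervals, and $\mathcal D$ is dense in the Schwartz space. Every vague limit point is thus $H_\pi(\theta)e^{-\xi^2/2}\dd y$.
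\end{proof}

\subsection{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}
The derivative of $\zeta_y(\theta)$ with respect to $f(y)$ is $\zeta_y(\theta)/\mu_y$. Hence $\zeta_y(\theta)$ has the sign of $\theta$ and, for $y\ge y_0$,
\begin{equation}\label{sign}
|\zeta_y(\theta)|\ge|\zeta(\theta)|(1+cf(y)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
By the definition of $\Omega_t$,
\begin{equation}\label{untilt}
\P_\pi(L_t\le n)=e^{Z_n(\theta)-\theta t}\int_{(-\infty,0]}\exp\Big(\int_{\log n}^{\log n+y}\ell_{y'}\,\dd y'\Big)\,\Omega_t(\log n+\dd y).
\end{equation}
The same formula holds for $\P_\pi(L_t>n)$, with the integral taken over $(0,\infty)$. Use the first formula when $\theta>0$ and the second when $\theta<0$. By \eqref{sign}, the integrand is then at most $e^{-|\zeta(\theta)y|}$, and it converges locally uniformly to this function.

For $\theta$ away from $0$, Proposition \ref{llt} therefore bounds the integral by $C\br t^{-1/2}$. Under \eqref{regime}, it shows that the integral is equivalent to
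\begin{equation}\label{equiv}
\frac{H_\pi(\theta)\,e^{-\xi^2/2}}{|\zeta(\theta)|\sqrt{2\pi B(\theta)\zeta'(\theta)\log n}}.
\end{equation}
Taking for $\pi$ the Dirac mass at $k$ and $\xi=0$, and using Lemma \ref{dual}, we obtain (i).

For (ii), take $\pi=q(k,\cdot)$. Since $\lambda_k<\lambda_{k+1}$, we can take for $K_1$ a neighbourhood of $\lambda_k$. Decomposing at the first jump of $L$ gives
\[
e^{\lambda_kt}\,\P(T_n^k>t)=1+\int_0^tG_n(s)\,\dd s,\qquad G_n(s):=e^{\lambda_ks}\,\P_\pi(L_s\le n).
\]
Write $z_n:=Z_n'(\lambda_k)$. By \eqref{untilt} and \eqref{equiv}, there is $D>0$ such that, for each $\xi\in\R$,
\[
\sqrt{\log n}\ e^{-Z_n(\lambda_k)}\,G_n\big(z_n+\xi\sqrt{\zeta''(\lambda_k)\log n}\big)\longrightarrow De^{-\xi^2/2}.
\]
To dominate $G_n(s)$, use \eqref{untilt} with $\theta=\lambda_k\pm(\log n)^{-1/2}$, the sign being that of $s-z_n$. As $Z_n''=O(\log n)$, this gives
\[
e^{-Z_n(\lambda_k)}G_n(s)\le C\br s^{-1/2}\exp\big(-|s-z_n|/\sqrt{\log n}\big).
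\]
So the range $s\le z_n/2$ is negligible, and dominated convergence applies on $s\ge z_n/2$. The term $1$ is negligible because $Z_n(\lambda_k)\to\infty$. This proves (ii), with $D_k=D\sqrt{2\pi\zeta''(\lambda_k)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p\ge1$, the quantity $1-(1-r)^p$ is comparable to $\min(1,pr)$. Hence \eqref{logcond} is equivalent to $\int_0^\infty f<\infty$, as noted in \cite{KW}. If $x<x_k$, define $\theta$ by $\zeta'(\theta)=x$; if $x\ge x_k$, let $\theta=\lambda_k$. Take for $K$ a neighbourhood of $\theta$ that does not contain $0$.

Assume that $\int_0^\infty f<\infty$. Since $\zeta_y-\zeta$ and $\zeta_y'-\zeta'$ are $O(f(y))$, both $Z_n(\theta)-\zeta(\theta)\log n$ and $Z_n'(\theta)-\zeta'(\theta)\log n$ converge. Apply Theorem \ref{thm3} with $t_n=x\log n$. We use (i) with $\theta_n=\theta$ if $x<x_k$, (ii) with $\xi=0$ if $x=x_k$, and (ii) with $\xi=\infty$ if $x>x_k$. By \eqref{formI}, this gives the four equivalences.

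Assume that $\int_0^\infty f=\infty$. By \eqref{sign}, $Z_n-\zeta\log n$ tends uniformly on $K$ to $+\infty$ if $\theta>0$, and to $-\infty$ if $\theta<0$. For $x>x_k$, part (ii) then shows that $n^{\I^k(x)}\P(T_n^k>x\log n)\to\infty$. For $x<x_k$, let $\theta_n\to\theta$ solve $Z_n'(\theta_n)=x\log n$. By convexity,
\[
Z_n(\theta_n)-\theta_nx\log n+\I^k(x)\log n=\min_{\theta'\in K}\big(Z_n(\theta')-\theta'x\log n\big)-\min_{\theta'\in K}\big(\zeta(\theta')-\theta'x\big)\log n.
\]
The right-hand side tends to $+\infty$ or $-\infty$. By part (i), no positive constant $c_k(x)$ works.
\end{proof}

\appendix
\section{Two elementary estimates}

The notation $\br w$, $P_w$, $\tilde P_w$ is that of the proof of Lemma \ref{lltlarge}.

\begin{lemma}\label{fourier}
Let $w\ge0$, and let $\psi\in C^3([-U,U])$ satisfy
\[
\Re\psi(u)\le-c_0wu^2,\qquad|\psi'(u)|\le C_0w|u|,\qquad|\psi''(u)|+|\psi'''(u)|\le C_0w.
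\]
Let $G\in C^3(\R)$ be supported in $[-U,U]$, with $G$ and its first three derivatives bounded by $1$. Then, with $C=C(U,c_0,C_0)$,
\[
\Big|\int G(u)e^{iud+\psi(u)}\,\dd u\Big|\le C\br w^{-1/2}P_w(d),\qquad d\in\R.
\]
If $G(0)=0$, the factor $\br w^{-1/2}$ can be replaced by $\br w^{-1}$.
\end{lemma}

\begin{proof}
For $p\le3$, the $p$-th derivative of $e^\psi$ is bounded by $C\br w^{p/2}e^{-c_0wu^2/2}$. So $Ge^\psi$ and its third derivative have $L^1$ norms at most $C\br w^{-1/2}$ and $C\br w$. If $G(0)=0$, then $|G(u)|\le|u|$, and these bounds improve to $C\br w^{-1}$ and $C\br w^{1/2}$. Use the first norm when $|d|\le\sqrt{\br w}$, and integrate by parts three times otherwise.
\end{proof}

\begin{lemma}\label{charint}
If $\rho\in C^1([0,\infty))$ and $\rho'\le-c_0<0$, then $\int_0^\infty\tilde P_w(y-\rho(w))\,\dd w\le C(c_0)$ for all $y\in\R$.
\end{lemma}

\begin{proof}
There is $w_0\ge0$ such that $|y-\rho(w)|\ge c_0|w-w_0|$ for all $w\ge0$. On the set where $\br{w_0}/2\le\br w\le2\br{w_0}$, the integrand is at most $C\br{w_0}^{-1/2}(1+|w-w_0|/\sqrt{\br{w_0}})^{-2}$, whose integral is bounded. Elsewhere $|w-w_0|\ge\br w/2$, and the integrand is at most $C\br w^{-3/2}$.
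\end{proof}

\end{document}
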